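\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\form}[1]{\langle #1\rangle}
\newcommand{\jac}[2]{\left(\frac{#1}{#2}\right)}

\title{On Alexander modules and Blanchfield forms of knots in a prescribed rational homology sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We fix a rational homology 3-sphere $M$ and characterize the integral Alexander modules, with their Blanchfield forms, of the null-homologous knots in $M$. When $H_1(M;\Z)$ is cyclic, we deduce explicit descriptions of the rational Blanchfield forms, rational Alexander modules and Alexander polynomials that occur in $M$. These involve a quadratic reciprocity obstruction: for instance, $t+3+t^{-1}$ occurs in $L(5,1)$ but not in $L(5,2)$. For arbitrary $M$, we determine which rational Alexander modules carry only finitely many Blanchfield forms of knots in $M$.

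\medskip\noindent
MSC: 57K10, 57K14, 57K31, 11E39

\medskip\noindent
Keywords: Rational homology sphere; Lens space; Alexander module; Blanchfield form; Linking form; Hilbert reciprocity.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Short introduction}

For knots in $S^3$, Seifert \cite{Sei} found the possible Alexander polynomials and Levine \cite{Lev1} the possible rational Alexander modules. The integral modules with their Blanchfield forms are characterized by work of Kearton, Levine and Trotter \cite{Kea,Lev2,Tro}. Moussard \cite{Mou1} extended the rational results to null-homologous knots in rational homology spheres. She proved that a finitely generated torsion $\Q[t^{\pm1}]$-module on which $1-t$ is invertible, with any nondegenerate hermitian form, comes from such a knot. In her construction the manifold is built to fit the form, and the integral module is not prescribed. The manifold also varies in the later realization results for rational Seifert matrices \cite{Mou2} and for Alexander polynomials of closed 3-manifolds \cite{Alc}. For a fixed manifold, Nozaki \cite{Noz} showed that each lens space contains a genus one knot whose Alexander polynomial is monic of degree two.

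Here we prescribe both the manifold and the integral form, and we solve the realization problem in every rational homology sphere. We then return to the three rational questions answered in \cite{Mou1}, now in a fixed manifold. We say which forms and which modules occur when the first homology group is cyclic. We say which modules carry finitely many forms in all cases.

Several of our tools are borrowed. The existence of a hermitian presentation matrix (Proposition \ref{presentation}) is stated by Borodzik and Friedl \cite[Section 2.2]{BF}, who attribute it to Ranicki \cite{Ran}; we include a proof. The search for self-dual lattices through local obstructions follows Stoltzfus \cite{Sto} and Bayer-Fluckiger and Taelman \cite{BT}, and our graph of prime factors is modelled on the obstruction groups of Bayer-Fluckiger \cite{Bay1,Bay2}. What we add to this method is the control of the linking form at $t=1$ and of the $\Z$-torsion, both absent for knots in $S^3$. The geometric step uses Borromean moves, as in Matveev \cite{Mat} and Garoufalidis and Kricker \cite{GK}.

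\subsection{Statement of the results}

A \emph{$\Q$-sphere} is a closed oriented 3-manifold $M$ with the rational homology of $S^3$. Linking numbers modulo $\Z$ define its \emph{linking form} $\lambda_M$ on $H_1(M)=H_1(M;\Z)$. A \emph{knot in $M$} is always oriented and null-homologous.

Put $R=\Z[t^{\pm1}]$, $\Lambda=\Q[t^{\pm1}]$ and $Q=\Q(t)$, with the conjugation $\bar f(t)=f(t^{-1})$. The symmetric elements of $R$ form the ring
$$S=\Z[x],\qquad x=t-2+t^{-1}.$$
The notation $f(\pm1)$ always refers to the variable $t$. Hermitian forms are linear in the first variable.

Let $K$ be a knot in $M$, let $\tilde X$ be the infinite cyclic covering of its exterior, and let $\tau$ be the deck transformation given by the meridian. The \emph{integral Alexander module} $\HH(K)=H_1(\tilde X;\Z)$ is a torsion $R$-module, which may have $\Z$-torsion. If $y,z$ are 1-cycles with disjoint projections, and $\delta(\tau)y$ bounds an integral chain $\Sigma$ with $\delta\neq0$, the \emph{integral Blanchfield form} is
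$$\beta_K(y,z)=\frac1\delta\sum_{k\in\Z}(\Sigma\cdot\tau^kz)\,t^k\in Q/R.$$
Tensoring with $\Q$ gives the \emph{rational} module and form $(\A(K),\phi_K)$ of \cite{Mou1}. The \emph{Alexander polynomial} is the order of $\HH(K)$, normalized to lie in $S$ and to take the value $|H_1(M)|$ at $1$.

\begin{definition}
A \emph{linking module} is a finitely generated torsion $R$-module $H$ with a hermitian form $\beta:H\times H\to Q/R$ such that $z\mapsto\beta(\cdot,z)$ is a bijection from $H$ to $\Hom_R(H,Q/R)$.
\end{definition}

If $H$ is finitely generated and $H/(t-1)H$ is finite, then $H$ is killed by some $\delta\in R$ with $\delta(1)\neq0$. Any hermitian form $H\times H\to Q/R$ can then be evaluated at $t=1$. The result is a symmetric $\Q/\Z$-valued form on $H/(t-1)H$, which we call the \emph{specialization}.

\begin{theorem}\label{main}
Let $M$ be a $\Q$-sphere. A pair $(H,\beta)$ is isomorphic to $(\HH(K),\beta_K)$ for a knot $K$ in $M$ if and only if:
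\begin{enumerate}
\item $(H,\beta)$ is a linking module and $H/(t-1)H$ is finite;
\item its specialization is isomorphic to $(H_1(M),\lambda_M)$.
\end{enumerate}
Every pair satisfying the first condition occurs in some $\Q$-sphere.
\end{theorem}

The second condition restricts the rational invariants in a way that needs some arithmetic to describe. A \emph{symmetric prime} is a prime element $\pi$ of $R$ with $\pi\in S$ and $\pi(1)>0$. Prime numbers are symmetric primes. Up to units, the only other primes of $R$ associated with their conjugates are $t\pm1$.

For a symmetric prime $\pi$, the fraction field $E_\pi$ of $R/(\pi)$ is a global field with a nontrivial conjugation. A \emph{branch} of $\pi$ is a place of $E_\pi$ fixed by the conjugation. At a nonarchimedean branch, $t$ is a unit, so the elements of $R$ of positive valuation form a maximal ideal, the \emph{centre} of the branch. Call a maximal ideal $\m$ of $R$ \emph{inert} if $\bar\m=\m$ and $t^2-1\notin\m$. Each branch is of exactly one of three kinds:
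\begin{itemize}
\item \emph{anchored}, if its centre contains $t-1$;
\item \emph{free}, if it is archimedean or its centre is $(p,t+1)$ with $p$ odd;
\item \emph{inert}, if its centre is inert.
\end{itemize}
For nonconstant $\pi$, the branches correspond to the self-reciprocal irreducible factors of $\pi$ over $\mathbb R$ and over the fields $\Q_p$, and the centres are found by reduction modulo $p$. An odd prime number has a free branch, and $2$ has none.

\begin{definition}
Given a finite set $\PP$ of symmetric primes, join two of them by an edge if they have branches with the same inert centre. A connected component of this graph is \emph{rigid} if none of its primes has a free branch. The product of the primes of a rigid component is a \emph{rigid factor} of $\PP$.
\end{definition}

We write $\nu_p$ for the $p$-adic valuation and $\jac{\cdot}{\cdot}$ for the Jacobi symbol.

\begin{theorem}\label{modules}
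Let $M$ be a $\Q$-sphere such that $H_1(M)$ is cyclic of order $n$, with a generator of self-linking $q/n$. The module $\A=\bigoplus_{i=1}^r\Lambda/(\delta_i)$, with $\delta_{i+1}\mid\delta_i$, is the rational Alexander module of a knot in $M$ if and only if the following conditions hold.
\begin{enumerate}
\item The $\delta_i$ can be chosen primitive and in $S$, with $\delta_i(1)=1$ for $i\geq2$ and $n=c\,\delta_1(1)$ for a positive integer $c$.
\item Let $\PP$ be the set of symmetric primes that have odd multiplicity in at least one of $c,\delta_1,\dots,\delta_r$. There are an odd positive integer $a\equiv q \pmod n$ and a sign $\varepsilon$ such that
$$\jac{F(1)}{a}=\varepsilon^{\nu_2(F(-1))}\quad\text{for every rigid factor $F$ of $\PP$.}$$
\end{enumerate}
For odd $n$, the second condition says that $\jac{q}{F(1)}=1$ for every rigid factor $F$.
\end{theorem}

For $n=1$ the second condition is empty, and we recover Levine's theorem. The corresponding result for the pairs $(\A,\phi)$ is Theorem \ref{forms}.

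\begin{corollary}\label{polynomials}
For $M$ as in Theorem \ref{modules}, a polynomial $\Delta\in S$ with $\Delta(1)=n$ is the Alexander polynomial of a knot in $M$ if and only if Condition 2 holds when $\PP$ is the set of symmetric primes $\pi\mid\Delta$ that have odd multiplicity or satisfy $\pi(1)=1$.
\end{corollary}

For example, let $n\equiv1\pmod 4$ be a nonsquare. The symmetric prime $n+\frac{n-1}4x$ has no root on the unit circle and takes the value $1$ at $-1$, so it has no free branch. It therefore occurs in $L(n,q)$ exactly when $\jac qn=1$. Thus $x+5=t+3+t^{-1}$ occurs in $L(5,1)$ and not in $L(5,2)$. Its product with the trefoil polynomial $x+1$ does occur in $L(5,2)$, because the two factors are joined at $(2,t^2+t+1)$ and $x+1$ has a free branch. A presentation matrix is
$\left(\begin{smallmatrix}x+3&2\\2&x+3\end{smallmatrix}\right)$.

When $H_1(M)$ is not cyclic, we do not obtain a list of this kind. The last result holds for all $M$.

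\begin{theorem}\label{count}
Let $\A$ be the rational Alexander module of a knot in a $\Q$-sphere $M$. The knots in $M$ with module $\A$ have finitely many rational Blanchfield forms, up to isomorphism, if and only if:
\begin{itemize}
\item every elementary divisor $(t+1)^e$ of $\A$ has $e$ odd;
\item for each nonconstant symmetric prime $\pi$, the elementary divisors $\pi^e$ of $\A$, if any, all have the same exponent, and this exponent is odd.
\end{itemize}
\end{theorem}

By contrast, when $M$ may vary, one symmetric prime factor already gives infinitely many forms \cite[Theorem 1.6]{Mou1}. For $S^3$ and a squarefree Alexander polynomial, finiteness is known even for the integral forms, by Bayer and Michel \cite{BM}.

\subsection{Plan of the article}

Section 2 is algebraic. It describes linking modules as self-dual lattices, finds the obstructions to the existence of such lattices, and constructs presentation matrices. Section 3 realizes these matrices in a given manifold and proves Theorem \ref{main}. For cyclic $H_1(M)$, Section 4.1 determines the rational forms, and Sections 4.2 and 4.3 prove Theorem \ref{modules} and its corollary. Theorem \ref{count} is proved in Section 4.4.

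\section{Linking modules}

\subsection{Generic forms and lattices}

Call a finitely generated torsion $R$-module \emph{pure} if it has no nonzero finite submodule. The ring $R$ is regular of dimension 2 with finite residue fields, so a pure module has projective dimension at most 1 by the Auslander--Buchsbaum formula. Finitely generated projective $R$-modules are free \cite{Swa}. Hence:
\begin{equation}\label{free}
\text{if $F$ is free of finite rank and $F/G$ is pure, then $G$ is free.}
\end{equation}
In this situation $\Hom(F/G,Q/R)=\Hom(G,R)/\Hom(F,R)$. Since $Q/R$ has no nonzero finite submodule, $\Hom(\cdot,Q/R)$ is a duality on pure modules, and linking modules are pure. We also note that
\begin{equation}\label{lift}
\text{a self-conjugate element of $Q/R$ has a symmetric representative,}
\end{equation}
because every $f\in R$ with $\bar f=-f$ is of the form $g-\bar g$.

Let $R_\pi$ be the localization of $R$ at the prime ideal $(\pi)$, and put $\Omega=\bigoplus_\pi Q/R_\pi$, where $\pi$ runs over all primes of $R$ up to units. We regard $Q/R$ as a submodule of $\Omega$. The two have the same localization at each $(\pi)$.

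A \emph{generic form} is a finite sum $V=\bigoplus_\pi V_\pi$ of $R_\pi$-modules of finite length, with a nonsingular hermitian form $b:V\times V\to\Omega$. The summand $V_\pi$ pairs only with $V_{\bar\pi}$. The \emph{order} of $V$ is $\prod\pi^{\operatorname{length}V_\pi}$. A linking module $H$ embeds in the generic form $V(H)=\bigoplus_\pi H\otimes R_\pi$. The nonconstant primes contribute $H\otimes\Q$ to $V(H)$ and $Q/\Lambda$ to $\Omega$. So a rational Blanchfield form is a generic form with no summand at the prime numbers.

A \emph{lattice} in $V$ is a finitely generated $R$-submodule $L$ with $L\otimes R_\pi=V_\pi$ for all $\pi$. Lattices are pure, and the intersection of two lattices is a lattice of finite index in both. Put
$$L^*=\{z\in V\mid b(L,z)\subset Q/R\}.$$
Every homomorphism $L\to\Omega$ extends uniquely to $V$, so $b$ identifies $L^*$ with $\Hom(L,Q/R)$. Therefore $L^*$ is a lattice and $L^{**}=L$. Moreover, the linking modules with generic form $V$ are exactly the lattices with $L=L^*$. We call $L$ \emph{integral} if $L\subset L^*$. For any lattice $L$, the lattice $L\cap L^*$ is integral.

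\subsection{Orthogonal decomposition}

For $u,\delta\in S$ with $\delta\neq0$, let $\form{u/\delta}$ be the module $R/(\delta)$ with the form $(y,z)\mapsto uy\bar z/\delta$. Its localization $\form{u/\delta}_\pi$ at a self-conjugate prime $\pi\nmid u$ is a generic form.

For a symmetric prime $\pi$, let $D_\pi\subset E_\pi$ be the fixed field of the conjugation. It is the fraction field of $S/(\pi)$. A \emph{norm} is an element $z\bar z$ with $z\in E_\pi^\times$. For $\pi=t+1$ we put $D_\pi=E_\pi=\Q$, so that the norms are the squares.

The next lemma is classical for nonconstant $\pi$ (see \cite{Mil} and \cite[Theorem 1.3]{Mou1}). We need it for prime numbers too.

\begin{lemma}\label{diagonal}
\begin{enumerate}
\item If $\pi$ is a symmetric prime, $V_\pi$ is an orthogonal sum of forms $\form{u_j/\pi^{e_j}}_\pi$.
\item Let $\pi$ be a symmetric prime or $t+1$, dividing $\delta\in S\setminus\{0\}$. Every generic form on $R_\pi/(\delta)$ is isomorphic to some $\form{u/\delta}_\pi$. Moreover, $\form{u/\delta}_\pi\cong\form{u'/\delta}_\pi$ if and only if $u/u'$ is a norm in $D_\pi$.
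\end{enumerate}
\end{lemma}

\begin{proof}
The element $\rho=(1-t)^{-1}$ of $R_\pi$ satisfies $\rho+\bar\rho=1$. A value $v=b(y,y)$ equals $\rho v+\overline{\rho v}$, so it has a symmetric representative. Multiplying a generator by a suitable element of $S$ then puts a cyclic form in the shape $\form{u/\delta}_\pi$. A change of generator multiplies $u$ by a norm. Conversely, a symmetric unit which is a norm modulo $\pi$ is one modulo every power of $\pi$, since $(1+\rho f)\overline{(1+\rho f)}\equiv1+f\pmod{f^2}$ for symmetric $f\in\pi R_\pi$. This proves the second assertion.

For the first, let $\pi^e$ be the annihilator of $V_\pi$, and choose $y,z$ with $b(y,z)=\rho/\pi^e$. Then $b(y,z)+b(z,y)=1/\pi^e$, so one of $y$, $z$, $y+z$ has a self-pairing with exact denominator $\pi^e$. It generates a nonsingular submodule, which splits off. We conclude by induction.
\end{proof}

Given such a decomposition, put $d_\pi(V)=\prod_ju_j^{e_j}\in D_\pi^\times$. For a branch $w$ of $\pi$ and $d\in D_\pi^\times$, put $(d)_w=1$ if $d$ is a norm from the completion of $E_\pi$ at $w$, and $(d)_w=-1$ otherwise. The branches correspond to the places of $D_\pi$ that do not split in $E_\pi$. Class field theory for global fields \cite[Chapter XIII]{Wei} thus gives:
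\begin{itemize}
\item[(N)] The map $d\mapsto((d)_w)_w$ is an isomorphism from $D_\pi^\times$ modulo norms onto the group of families of signs, almost all equal to $1$, whose product is $1$.
\end{itemize}

\subsection{Self-dual lattices}

For a finite module $T$, let $\ell_\m(T)$ be the number of its composition factors isomorphic to $R/\m$. If $\pi$ is a symmetric prime and $\pi\nmid f$, then \cite[Example 1.2.3]{Ful}
\begin{equation}\label{length}
\ell_\m\big(R/(\pi,f)\big)=\sum_w w(f)\,[k(w):R/\m].
\end{equation}
Here $w$ runs over all the normalized valuations of $E_\pi$ centred at $\m$, and $k(w)$ is the residue field.

For an inert ideal $\m$ and an integral lattice $L$ in $V$, define
$$\partial_\m(V)=(-1)^{\ell_\m(L^*/L)}.$$
This sign is $1$ for almost all $\m$.

\begin{lemma}\label{residue}
The sign $\partial_\m(V)$ does not depend on $L$. In particular $\partial_\m(V(H))=1$ for a linking module $H$. Moreover,
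$$\partial_\m(V)=\prod_\pi\ \prod_w\big(d_\pi(V)\big)_w,$$
where $\pi$ runs over the symmetric primes and $w$ over the branches of $\pi$ with centre $\m$.
\end{lemma}

\begin{proof}
It suffices to compare integral lattices $L_1\subset L_2$. Duality turns a composition series of $L_2/L_1$ into one of $L_1^*/L_2^*$ with conjugate factors. So $\ell_\m(L_1^*/L_1)=\ell_\m(L_2^*/L_2)+2\ell_\m(L_2/L_1)$.

Both sides of the formula are multiplicative in orthogonal sums. If $(\pi)\neq(\bar\pi)$, a lattice in $V_\pi$ and its dual in $V_{\bar\pi}$ add up to a self-dual lattice. The summands $V_{t\pm1}$ contribute nothing, since $t\pm1\notin\m$. There remains $V=\form{u/\pi^e}_\pi$ with $\pi$ symmetric. For $L=R/(\pi^e)$ we have $L^*=u^{-1}L$, so $\ell_\m(L^*/L)=e\,\ell_\m(R/(\pi,u))$.

Apply \eqref{length} to $f=u$. Two conjugate places contribute equally, so only the branches matter modulo 2. For a branch $w$, the conjugation of the finite field $k(w)$ is nontrivial on the subfield $R/\m$. Hence $[k(w):R/\m]$ is odd and $w$ is unramified over $D_\pi$, so that $(u)_w=(-1)^{w(u)}$.
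\end{proof}

Away from $t=1$, these signs are the only obstructions to self-duality.

\begin{proposition}\label{patch}
Suppose that $\partial_\m(V)=1$ for every inert $\m$. Let $L$ be an integral lattice such that $t-1$ is invertible on $L^*/L$. Then $L$ is contained in a self-dual lattice $H$, and the map $L/(t-1)L\to H/(t-1)H$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $H$ be maximal among the integral lattices containing $L$, all of which lie in $L^*$. Since $t-1$ is invertible on $H/L$, the last assertion follows from the snake lemma. The finite module $T=H^*/H$ has a hermitian form with values in $\Omega'=\Omega/(Q/R)$. By maximality, $b(y,y)\neq0$ in $\Omega'$ for every nonzero $y\in T$. We show that each primary part $T_\m$ vanishes. This holds by hypothesis if $t-1\in\m$.

If $\m\neq\bar\m$, the form is zero on $T_\m$, so $T_\m=0$. Suppose $\m=\bar\m$. If $\m^kT_\m=0$ with $k\geq2$, the form is zero on $\m^{k-1}T_\m$. Hence $\m T_\m=0$, and the form takes its values in the submodule $I$ of $\Omega'$ killed by $\m$. On $Q$ and on each $Q/R_\pi$ some element of $\m$ is invertible, so $\Ext^*(R/\m,Q)=\Ext^*(R/\m,\Omega)=0$. Therefore
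$$I\cong\Ext^1(R/\m,Q/R)\cong\Ext^2(R/\m,R)\cong R/\m.$$

If $\m=(p,t+1)$ with $p$ odd, then $I$ is generated by the element $1/(p(t+1))$ of the summand $Q/R_{t+1}$, on which the conjugation acts by $-1$. So the self-conjugate values $b(y,y)$ vanish, and $T_\m=0$.

Finally, let $\m$ be inert, and let $k_0$ be the fixed field in $R/\m$. The self-conjugate elements of $I$ form a line over $k_0$. Thus $y\mapsto b(y,y)$ is an anisotropic quadratic form in $2\ell_\m(T)$ variables over the finite field $k_0$, which forces $\ell_\m(T)\leq1$. As $\partial_\m(V)=1$, this length is even, hence zero.
\end{proof}

\subsection{Hermitian presentation matrix}

A hermitian $k\times k$ matrix $A$ over $R$ with $\det A\neq0$ \emph{presents} the linking module $R^k/R^kA$, with the form $(y,z)\mapsto-yA^{-1}\bar z^T$ on row vectors. Its order is $\det A$. Equivalently, the \emph{presentable} linking modules are the quotients $P/P^\#$, where $P$ is the $R$-span of a basis of a nondegenerate hermitian space $(W,h)$ over $Q$, and $P^\#=\{z\mid h(P,z)\subset R\}$ is contained in $P$. The Gram matrix of the basis is then $-A^{-1}$.

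\begin{proposition}[see \cite{BF,Ran}]\label{presentation}
Every linking module is presentable.
\end{proposition}

We first treat the metabolic case, and then reduce to it.

\begin{lemma}\label{metabolic}
If a linking module $(X,\beta)$ has a submodule $N=N^\perp$ with $X/N$ pure, then it is presentable.
\end{lemma}

\begin{proof}
Choose a free module $F$ of finite rank and a map $g:F\to X$ inducing a surjection onto $X/N$. By \eqref{free}, $G=g^{-1}(N)$ is free. By \eqref{lift}, the form $\beta(g\,\cdot,g\,\cdot)$ lifts to a hermitian form $B$ on $F_Q=F\otimes Q$. Let $F_Q'$ be the space of antilinear forms on $F_Q$, and let $G'\subset F_Q'$ consist of those mapping $G$ into $R$. Each $\xi\in G'$ induces an antilinear map $X/N\to Q/R$, which equals $\beta(j\xi,\cdot)$ for a unique $j\xi\in N$. The map $j:G'\to N$ is onto.

Give $F_Q\oplus F_Q'$ the nondegenerate form
$$h\big((y,\xi),(z,\eta)\big)=B(y,z)+\xi(z)+\overline{\eta(y)},$$
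and put $P=F\oplus G'$. The surjection $g+j:P\to X$ takes $h$ modulo $R$ to $\beta$. If $(y,\xi)\in P^\#$, pairing with $G'$ gives $y\in G$. Pairing with $G$ then gives $\xi\in G'$, since $B(G,G)\subset R$. So $P^\#\subset P$, and $P^\#$ is the kernel of $g+j$ because $\beta$ is nondegenerate.
\end{proof}

Say that a generic form $V$ \emph{reduces} to $N^\perp/N$ if $N=\bigoplus N_\pi$ is a sum of $R_\pi$-submodules with $N\subset N^\perp$. This relation is transitive and compatible with orthogonal sums.

\begin{lemma}\label{reduction}
For every linking module $H$, there is a presentable $H'$ such that $V(H\oplus H')$ reduces to $0$.
\end{lemma}

\begin{proof}
We use the following reductions, which preserve the signs $\partial_\m$ by Lemma \ref{residue}.
\begin{itemize}
\item If $(\pi)\neq(\bar\pi)$, then $V_\pi\oplus V_{\bar\pi}$ reduces to $0$.
\item If $\pi=t\pm1$, then $V_\pi$ reduces to $0$. Indeed, for $N$ maximal, $N^\perp/N$ is anisotropic, hence killed by $\pi$. The conjugation acts by $-1$ on $\pi^{-1}R_\pi/R_\pi\cong\Q$, so all self-pairings vanish and $N^\perp=N$.
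\item If $\pi$ is symmetric, $\form{u/\pi^e}_\pi$ reduces to $0$ for even $e$ and to $\form{u/\pi}_\pi$ for odd $e$. Also $\form{u/\pi}_\pi\oplus\form{-u/\pi}_\pi$ reduces to $0$.
\end{itemize}
Thus $V(H)$ reduces to a sum of forms $\form{u/\pi}_\pi$. In a term with $\pi$ nonconstant of maximal degree, we may assume $\deg u<\deg\pi$. Adding the module presented by the $1\times1$ matrix $(u\pi)$ cancels this term, and introduces only primes of smaller degree. After finitely many steps, we are left with a generic form $U=\bigoplus_pU_p$, where $U_p$ is a hermitian space over $\F_p(t)$. Since it comes from a linking module, $\partial_\m(U)=1$ for every inert $\m$.

Every quadratic form in at least five variables over $\F_p(x)$ has a nontrivial zero \cite{Lan}. So a hermitian space of dimension at least 2 over $\F_p(t)$ represents $1$, or is isotropic and again represents $1$. Hence a nonzero $U_p$ is a sum of copies of $\form{1/p}_p$ and of one form $\form{d/p}_p$, with $d\in\F_p[x]$. An irreducible element of $\F_p[x]$ either is a constant times a norm, or stays prime in $\F_p[t^{\pm1}]$ and defines an inert ideal. In the second case its multiplicity in $d$ is even, by Lemma \ref{residue}. So we may take $d$ constant.

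It remains to cancel terms $\form{a/p}_p$ with $a\in\Z$. The module $\form{-a/p}$ does this, and it is presented by the linking matrix of an integral surgery description of a lens space.
\end{proof}

\begin{proof}[Proof of Proposition \ref{presentation}]
Take $H'$ as in Lemma \ref{reduction}, put $X=H\oplus H'$, and let $N_0=N_0^\perp$ in $V(X)$. Then $N=N_0\cap X$ is its own orthogonal in $X$, and $X/N\subset V(X)/N_0$ is pure. By Lemma \ref{metabolic}, $X$ is presentable. So we can write $H\oplus H'\oplus(-H')=P/P^\#$. Let $G\subset P$ be the preimage of the diagonal of $H'\oplus(-H')$. Since $P/G\cong X$ is pure, $G$ is free. Its dual $G^\#$ is the preimage of the orthogonal of the diagonal, so $G^\#/G\cong H$.
\end{proof}

\section{Integral Blanchfield forms}

\subsection{Surgery presentation of a knot}

Let $U\subset S^3$ be a trivial knot, and let $J=J_1\cup\dots\cup J_k$ be an oriented framed link in its complement, with $lk(J_i,U)=0$ and with nonsingular linking matrix. Surgery on $J$ turns $U$ into a knot $K$ in a $\Q$-sphere $M$, and every pair $(M,K)$ arises in this way \cite[Lemmas 2.1 and 2.2]{Mou1}. The infinite cyclic covering of the exterior of $U$ is $D^2\times\mathbb R$. Choose lifts $\tilde J_i$ in it. The \emph{equivariant linking matrix}
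$$A_{ij}=\sum_{l\in\Z} lk(\tilde J_i,\tau^l\tilde J_j)\,t^l$$
is hermitian over $R$, and $A(1)$ is the linking matrix of $J$.

\begin{lemma}\label{surgery}
The matrix $A$ presents $(\HH(K),\beta_K)$, and the specialization of this linking module is $(H_1(M),\lambda_M)$.
\end{lemma}

\begin{proof}
The argument of \cite[Proposition 2.5 and Lemma 3.1]{Mou1} works over $\Z$, because $D^2\times\mathbb R$ is contractible. The first homology of the complement of the lifted link is free over $R$ on the meridians $m_i$ of the $\tilde J_i$. The framing curve of $\tilde J_i$ is homologous there to $\sum_jA_{ij}m_j$, so $\HH(K)=R^k/R^kA$. Capping this homology with the surgery disc gives an integral chain bounded by $\sum_jA_{ij}m_j$. Its equivariant intersection with $m_j$, pushed into the surgery torus, is $-1$ if $j=i$ and $0$ otherwise. Hence $\beta_K(m_i,m_j)=-(A^{-1})_{ij}$. The same computation in $S^3$ shows that $\lambda_M$ is the form $-A(1)^{-1}$ on $\Z^k/\Z^kA(1)$.
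\end{proof}

\subsection{Realization of equivariant linking matrices}

The following statement differs from \cite[Proposition 2.10]{Mou1} in that the surgery link, hence the manifold, is given in advance.

\begin{proposition}\label{realization}
Let $A$ be a hermitian matrix over $R$, and let $J\subset S^3$ be an oriented framed link with linking matrix $A(1)$. Then $J$ is isotopic in $S^3$ to a link in the complement of $U$, with $lk(J_i,U)=0$ for all $i$, whose equivariant linking matrix is $A$.
\end{proposition}

\begin{proof}
Start with $J$ in a ball disjoint from $U$, and take all the lifts in one lift of the ball. The equivariant linking matrix is then $A(1)$. Each entry of $A-A(1)$ lies in $(t-1)R$, and each diagonal entry is of the form $f+\bar f$ with $f\in(t-1)R$. So it suffices, given $i\leq j$ and $f\in(t-1)R$, to add $f$ to the entry $(i,j)$ and $\bar f$ to the entry $(j,i)$ without changing the isotopy class of $J$ in $S^3$.

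Choose a cylinder $D^2\times[0,1]$ that meets $J\cup U$ in three vertical arcs, lying in $J_i$, $J_j$ and $U$ respectively. In the disc punctured at the last two arcs and based at the first one, let $\mu$ and $\gamma$ be positive meridians of the second and third arcs. Replace the first arc by the graph of a loop representing
$$\prod_l(\gamma^l\mu\gamma^{-l})^{r_l},\qquad\text{with }\sum_lr_l=0.$$
This word becomes trivial when $\gamma=1$, so the isotopy class of $J$ in $S^3$ is unchanged. We keep the same framing numbers. The exponent sum of $\gamma$ is zero, so $lk(J_i,U)$ and the lifts outside the cylinder are unchanged.

Inserting one factor $\gamma^l\mu^{\pm1}\gamma^{-l}$ amounts to an isotopy and one crossing change between the first two arcs. This lifts to one crossing change between $\tau^s\tilde J_i$ and $\tau^{s+l+l_0}\tilde J_j$ for each $s\in\Z$, where $l_0$ depends only on the cylinder. Choose the $r_l$ so that $f=\sum r_lt^{l+l_0}$. For $i\neq j$, the matrix changes as required. For $i=j$, the change of the diagonal entry agrees with $f+\bar f$ except possibly in the constant term. Both vanish at $t=1$, so they are equal.
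\end{proof}

\subsection{Proof of Theorem \ref{main}}

The conditions are necessary by Lemma \ref{surgery}. Conversely, let $(H,\beta)$ satisfy them. By Proposition \ref{presentation}, it is presented by a hermitian matrix $A$. Then $A(1)$ is nonsingular and presents $\lambda_M$. So does the linking matrix $B$ of any framed link in $S^3$ describing $M$.

Two nonsingular symmetric integer matrices that present isomorphic linking forms become congruent over $\Z$ after diagonal blocks $(\pm1)$ are added to each \cite{KP,Dur}. Adding such blocks to $A$ does not change $(H,\beta)$. On $B$, these additions and the congruence are realized by blow-ups, handle slides, and reorderings and reorientations of components, which do not change $M$. We may therefore assume that $M$ is obtained by surgery on a link with linking matrix $A(1)$. Proposition \ref{realization} and Lemma \ref{surgery} give the required knot in $M$.

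If only the first condition is assumed, the second holds for the manifold obtained by surgery on any link with linking matrix $A(1)$.\qed

\section{Rational modules and forms}

In Sections 4.1 to 4.3, $H_1(M)$ is cyclic of order $n$, with a generator of self-linking $q/n$.

\subsection{Realization of Blanchfield forms}

\begin{proposition}\label{criterion}
A generic form $V$ of order $\Delta$ is isomorphic to $V(\HH(K))$ for a knot $K$ in $M$ if and only if the following conditions hold.
\begin{itemize}
\item[(a)] The order can be normalized so that $\Delta\in S$ and $\Delta(1)=n$, and $V_\pi$ is cyclic whenever $\pi(1)\neq\pm1$.
\item[(b)] $\partial_\m(V)=1$ for every inert ideal $\m$.
\item[(c)] Write $V_\pi\cong\form{u_\pi/\Delta}_\pi$ for the self-conjugate primes $\pi\mid\Delta$ with $\pi(1)\neq\pm1$. There is $u\in S$, with $u(1)\equiv q\pmod n$, such that $(u_\pi)_w=(u)_w$ at all anchored branches $w$ of those $\pi$ that are symmetric, and such that $u_{t+1}(-1)/u(-1)$ is a square in $\Q_2$ if $t+1\mid\Delta$.
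\end{itemize}
\end{proposition}

The primes in (c) do not divide $u$, since $u(1)$ is prime to $n$. A symmetric prime with $\pi(1)=1$ has no anchored branch. We shall also use that a polynomial $f\in R$ with $f(1)=1$ and $(f)=(\bar f)$ can be normalized in $S$. Indeed $\bar f=t^kf$, and $k$ is even because $f(-1)$ is odd.

\begin{proof}
Let $H=\HH(K)$. By Lemma \ref{surgery}, $\Delta$ can be normalized as in (a), and (b) is Lemma \ref{residue}. Let $y\in H$ lift the given generator of $H/(t-1)H$. Then $t-1$ is onto on $H/Ry$, so this module is killed by some $s\in R$ with $s(1)=1$. A prime with $\pi(1)\neq\pm1$ does not divide $s$, so $y$ generates $V_\pi$. By \eqref{lift}, $\beta_K(y,y)=u/\Delta$ with $u\in S$, and $u(1)\equiv q\pmod n$. So (a) holds, and (c) holds with $u_\pi=u$.

Conversely, assume the three conditions. Write $\Delta=\Delta'\Delta''$ in $S$, where $\Delta''(1)=1$ and no prime factor of $\Delta'$ has value $\pm1$ at $1$. Split $V=V'\oplus V''$ accordingly. We need the following approximation lemma.

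\begin{lemma}
For each self-conjugate prime $\pi\mid\Delta'$, there is $g_\pi\in S$ with $g_\pi(1)=1$, whose image in $D_\pi$ is $u_\pi/u$ times a norm, and which is the square of an element of $S$ modulo every other prime factor of $\Delta'$.
\end{lemma}

\begin{proof}
Let $O$ be the image of $S$ in $D_\pi$. Let $\Theta\in S$ be $\Delta'$ divided by the largest possible power of $\pi$, or of $x+4$ if $\pi=t+1$. Consider the finitely many places of $D_\pi$ at which $x$ has positive valuation. For symmetric $\pi$, each of them splits in $E_\pi$ or lies under an anchored branch. For $\pi=t+1$, the only one is the 2-adic place. So, by (c), $u_\pi/u$ is a local norm at all of them. By weak approximation in $E_\pi$, we can multiply it by a norm to get an element $d$ arbitrarily close to $1$ at these places.

The conductor of $O$ in its normalization is nonzero. So, for $d$ close enough to $1$, the element $z=(d-1)/(x\Theta)$ lies in the localization of $O$ at each maximal ideal containing $x$. The ideal of denominators of $z$ is then comaximal with $x$. Hence there are $s,h\in S$ with $s(1)=1$ and $s^2z=h$ in $D_\pi$. Note that $\pi\nmid s$. The element $g_\pi=s^2+x\Theta h$ equals $s^2d$ in $D_\pi$ and $s^2$ modulo $x\Theta$.
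\end{proof}

Put $u'=u\Delta''\prod_\pi g_\pi$, so that $u'(1)=u(1)$. By Lemma \ref{diagonal}, $\form{u'/\Delta'}_\pi\cong V_\pi$ for every self-conjugate $\pi\mid\Delta'$. For the other primes, the form on $V_\pi\oplus V_{\bar\pi}$ is determined by the module $V_\pi$, which is cyclic. Thus $\form{u'/\Delta'}$ embeds as an integral lattice $L'$ in $V'$, with $L'^*/L'\cong R/(\Delta',u')$. On this quotient $t-1$ is invertible, because $\Delta'(1)$ and $u'(1)$ are coprime.

Let $L''$ be any integral lattice in $V''$. Since $\Delta''(1)=1$, the element $t-1$ is invertible on $L''$ and on $L''^*$. Proposition \ref{patch}, applied to $L'\oplus L''$, gives a linking module with generic form $V$, whose specialization is the form $u'(1)/n=q/n$ on $\Z/n$. We conclude by Theorem \ref{main}.
\end{proof}

To pass to rational forms, we eliminate the summands at the prime numbers.

\begin{theorem}\label{forms}
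Let $\phi$ be a nondegenerate hermitian form on $\A=\bigoplus_{i=1}^r\Lambda/(\delta_i)$, with $\delta_{i+1}\mid\delta_i$ and $\delta_1\neq0$. The pair $(\A,\phi)$ comes from a knot in $M$ if and only if $\A$ satisfies Condition 1 of Theorem \ref{modules} and, with $\Delta=c\,\delta_1\cdots\delta_r$, there is $u\in S$ with $u(1)\equiv q\pmod n$ such that:
\begin{itemize}
\item the requirements of (c) hold for the nonconstant primes $\pi$;
\item $\partial_\m(\phi)=1$ for every inert $\m$ containing a prime number $p$ with $\nu_p(c)$ even;
\item if $e=\nu_2(c)$ is odd, then $\prod_{\m\ni2}\partial_\m(\phi)=(2^{-e}\Delta u)_w$, where $\m$ runs over inert ideals and $w$ is the anchored branch of $2$.
\end{itemize}
\end{theorem}

\begin{proof}
We look for a generic form $V=(\A,\phi)\oplus\bigoplus_pV_p$ satisfying (a), (b) and (c). Choose the $\delta_i$ primitive; by duality, $(\delta_i)=(\bar\delta_i)$. If (a) holds, then $\delta_i(1)=\pm1$ for $i\geq2$. These $\delta_i$ can then be normalized in $S$, and so can $\delta_1$, since $\Delta\in S$. It follows that (a) is equivalent to Condition 1 together with $V_p\cong R_p/(c)$ as a module, for all $p$.

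For $p\mid c$, it remains to choose $u_p$ in $V_p=\form{u_p/\Delta}_p$. With $e=\nu_p(c)$, we have $d_p(V)=(p^{-e}\Delta u_p)^e$ up to a square. If $e$ is even, $V_p$ does not contribute to (b), and we take $u_p=u$. Suppose that $e$ is odd. Each inert ideal $\m\ni p$ is the centre of exactly one branch of $p$, and (b) prescribes the sign $\partial_\m(\phi)$ for $d_p(V)$ there. Condition (c) prescribes the sign at the anchored branch. By (N), the only constraint is the product formula. For odd $p$, it can be satisfied by the choice of the sign at the free branch. For $p=2$, it is the third condition.
\end{proof}

\paragraph{Remark} The first paragraph of the next proof shows that only $u(1)$ modulo $8n$ and the parity of the coefficient of $x$ in $u$ matter. So there are finitely many $u$ to test.

\subsection{A reciprocity formula}

For a symmetric prime $\pi$ and $u\in S$ prime to $\pi$, let $\chi_\pi(u)$ be the product of the signs $(u)_w$ over the anchored branches of $\pi$. We denote the Hilbert symbol of $\Q_p$ by $(\cdot,\cdot)_p$.

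\begin{proposition}\label{reciprocity}
If $u(1)$ is odd, positive and prime to $\pi(1)$, then
$$\chi_\pi(u)=\jac{\pi(1)}{u(1)}\,\big(u(-1),\pi(-1)\big)_2.$$
\end{proposition}

When $\pi(1)=1$, the left side is an empty product, and we allow $\pi\mid u$.

\begin{proof}
Let $p\mid\pi(1)$. The ring $\Z_p[[x]]$ maps to the completion of $D_\pi$ at each place centred at $(p,x)$. Its group of units is generated by the constants and by $1+x\Z_p[[x]]$. For odd $p$, the latter elements are squares. For $p=2$, Hensel's lemma shows that every element of the maximal ideal is of the form $\alpha(1-\alpha)$, and
$$1+\alpha(1-\alpha)x=\big(\alpha+(1-\alpha)t\big)\big(\alpha+(1-\alpha)t^{-1}\big).$$
This element is a local norm, and its values at $t=\pm1$ are squares. Modulo such elements, the units are generated by the constants and $1+x$.

We claim that, for every unit $u$ of $\Z_p[[x]]$, the product of the $(u)_w$ over the branches with centre $(p,t-1)$ is
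\begin{equation}\label{local}
\begin{cases}
(u(1),\pi(1))_p&\text{if $p$ is odd,}\\
(u(1),\pi(1))_2\,(u(-1),\pi(-1))_2&\text{if $p=2$.}
\end{cases}
\end{equation}
By the above, it suffices to check this for $u=a\in\Z_p^\times$, and for $u=1+x$ when $p=2$.

\emph{First case: $\pi=p$.} There is one such branch, and it is ramified. For odd $p$, the sign of $a$ is $\jac ap=(a,p)_p$. For $p=2$, both sides are $1$ for $u=a$. The element $1+x$ of $\F_2(t)$ has valuation $1$ at the inert branch $t^2+t+1$, and is a unit at the other branches. By (N), its sign at the anchored branch is $-1=(-3,2)_2$, as claimed.

\emph{Second case: $\pi$ is nonconstant.} Then $E_\pi=D_\pi(\sqrt\theta)$, with $\theta=(t-t^{-1})^2=x(x+4)$. By Weierstrass preparation, $\pi=gh$, where $g$ is a distinguished polynomial in $x$ and $h$ is a unit of $\Z_p[[x]]$. The algebra $B=\Q_p[x]/(g)$ is the product of the completions of $D_\pi$ centred at $(p,x)$. Let $(\cdot,\cdot)_B$ be the product of their Hilbert symbols. Split places contribute $1$, so we have to compute $(u,\theta)_B$. The projection formula gives
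$$(a,\theta)_B=(a,N_{B/\Q_p}\theta)_p=\big(a,\ g|_{x=0}\cdot g|_{x=-4}\big)_p.$$
For odd $p$, the second argument is $\pi(1)$ times a unit. For $p=2$, it is $\pi(1)\pi(-1)$ divided by $h(1)h(-1)$, which is $1$ modulo $4$. This proves \eqref{local} for $u=a$.

Now let $p=2$. The Steinberg relation gives $(1+x,-x)_B=1$ and $\big(-\frac{1+x}3,\frac{x+4}3\big)_B=1$. Hence
$$(1+x,\theta)_B=(1+x,-x-4)_B=\big(-3,\ 3(1+x)(x+4)\big)_B.$$
Since $\Q_2(\sqrt{-3})$ is unramified, the projection formula shows that this sign is $(-1)^{\nu_2(\pi(-1))}=(-3,\pi(-1))_2$. The claim is proved.

If $\pi(1)$ is odd, the second line of \eqref{local} equals $1$, because the values of an element of $S$ at $1$ and $-1$ are congruent modulo $4$. So in all cases
$$\chi_\pi(u)=(u(-1),\pi(-1))_2\prod_{p\mid2\pi(1)}(u(1),\pi(1))_p.$$
By Hilbert reciprocity over $\Q$, the last product equals the product over the primes dividing $u(1)$, which is the Jacobi symbol.
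\end{proof}

\begin{lemma}\label{square}
If $\pi$ has no free branch, then $\pi(-1)$ is a square or twice a square.
\end{lemma}

\begin{proof}
If $\pi$ is constant, then $\pi=2$. Otherwise $\pi$ has no root on the unit circle, so $\pi(-1)>0$. For odd $p$, apply \eqref{length} with $f=t+1$ and $\m=(p,t+1)$. The left side is $\nu_p(\pi(-1))$. On the right side, the places come in conjugate pairs with equal contributions.
\end{proof}

\subsection{Proof of Theorem \ref{modules}}

Condition 1 is necessary by Theorem \ref{forms}, so assume it. We must decide whether the module $V=\A\oplus\bigoplus_{p\mid c}R_p/(c)$ carries a generic form satisfying (b) and (c). It carries at least one generic form, coming from $\form{1/(c\delta_1)}\oplus\bigoplus_{i\geq2}\form{1/\delta_i}$. The set $\PP$ consists of the symmetric primes $\pi$ for which $V_\pi$ has a cyclic summand of odd length.

Let $V^0$ be the generic form of the linking module $\form{1/\Delta}$. For a form on $V$, put $r_\pi=d_\pi(V)/d_\pi(V^0)$. If $\pi\notin\PP$, then $r_\pi$ is a square. If $\pi\in\PP$, we can give it any class modulo norms by rescaling a summand of odd length. If $\pi\in\PP$ and $\pi(1)\neq1$, then $r_\pi=u_\pi$ modulo norms. For the other primes appearing in (c), we may take $u_\pi=u$ without affecting (b).

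Fix $u$. All the $\partial_\m(V^0)$ equal $1$. By Lemma \ref{residue} and (N), a suitable form exists if and only if we can put signs on the branches of the primes of $\PP$, almost all equal to $1$, so that:
\begin{itemize}
\item[(i)] each anchored branch $w$ has the sign $(u)_w$;
\item[(ii)] the product of the signs with a given inert centre is $1$;
\item[(iii)] the product of the signs belonging to a given prime is $1$.
\end{itemize}
We claim that this is possible if and only if
\begin{equation}\label{obstruction}
\prod_{\pi\in C}\chi_\pi(u)=1\quad\text{for every rigid component $C$.}
\end{equation}
For necessity, multiply (iii) over the primes of $C$. All the branches with a given inert centre belong to the same component, so their signs cancel by (ii). Only the anchored branches remain.

For sufficiency, start with the signs (i), and $1$ on all other branches. Call a prime \emph{bad} if (iii) fails for it. Changing the two signs that define an edge preserves (i) and (ii), and switches the status of both ends. Changing the sign of a free branch switches the status of one prime. By \eqref{obstruction}, each rigid component has an even number of bad primes, and these can be removed in pairs along paths. In any other component, a bad prime can be removed along a path to a prime with a free branch. This proves the claim.

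Adding a multiple of $\Delta$ to $u$, we may assume that $a=u(1)$ is odd and positive. Put $\varepsilon=(u(-1),2)_2$. By Proposition \ref{reciprocity} and Lemma \ref{square}, the product in \eqref{obstruction} is
$$\jac{F(1)}{a}\varepsilon^{\nu_2(F(-1))},$$
where $F$ is the rigid factor given by $C$. For a given $a$, the choices $u=a$ and $u=a+x$ give the two values of $\varepsilon$. So \eqref{obstruction} holds for some $u$ if and only if Condition 2 holds.

If $n$ is odd, $F(-1)$ is an odd square, so $F(1)\equiv1\pmod4$. Quadratic reciprocity then gives $\jac{F(1)}a=\jac q{F(1)}$.\qed

\begin{proof}[Proof of Corollary \ref{polynomials}]
Let $\PP_\Delta$ be the set in the statement. Consider a module satisfying Condition 1, with $\Delta=c\,\delta_1\cdots\delta_r$. Its set $\PP$ is contained in $\PP_\Delta$, and the remaining primes have $\pi(1)=1$, hence $\pi(-1)$ odd. A rigid component of $\PP_\Delta$ is a union of rigid components of $\PP$ and of such primes. So Condition 2 for $\PP$ implies Condition 2 for $\PP_\Delta$.

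Conversely, let $c$ be the content of $\Delta$. Let $\delta_2$ be the product of the symmetric primes $\pi\mid\Delta$ of even multiplicity with $\pi(1)=1$, and put $\delta_1=\Delta/(c\delta_2)$. The resulting module satisfies Condition 1 and has $\PP=\PP_\Delta$.
\end{proof}

\subsection{Isomorphism classes of Blanchfield forms}

We now prove Theorem \ref{count}. The $\Q$-sphere $M$ is arbitrary, and $n=|H_1(M)|$.

We use the invariants of Milnor \cite{Mil}. For a nonconstant symmetric prime $\pi$ and $e\geq1$, reduce the form $\pi^eb$ on $\ker\pi^e$ modulo $\pi$, and divide by the radical. This gives a hermitian space $h_{\pi,e}$ over $E_\pi$. In the notation of Lemma \ref{diagonal}, it is diagonal, and its entries are the $u_j$ with $e_j=e$. If only the exponent $e$ occurs, $h_{\pi,e}$ determines $V_\pi$: lift an orthogonal basis, orthogonalize it, and apply the second part of Lemma \ref{diagonal}. For $\pi=t+1$ and even $e$, the form $(x+4)^{e/2}b$ gives in the same way a symmetric space $h_{\pi,e}$ over $\Q$.

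\paragraph{First case:} both conditions of the theorem hold.

By \cite[Theorem 1.3]{Mou1}, the part of $\phi_K$ at $t+1$ and at the primes that are not self-conjugate is then determined by $\A$. The Alexander polynomial $\Delta$ is determined by $\A$ and $n$. Let $\pi\mid\Delta$ be a nonconstant symmetric prime, with exponent $e$ in $\A$. All but finitely many branches $w$ of $\pi$ have an inert centre that contains no other prime factor of $\Delta$, and at which $R/(\pi)$ is normal. The exceptional set depends only on $\Delta$. Outside it, Lemma \ref{residue} for $V=V(\HH(K))$ gives $(d_\pi(V))_w=1$.

By (N), there are finitely many possibilities for $d_\pi(V)$ modulo norms. Since $e$ is odd, this class is the determinant of $h_{\pi,e}$. A hermitian space over a number field with a nontrivial involution is determined by its dimension, its determinant modulo norms and its signatures \cite{Lhr}. So finitely many forms occur.

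\paragraph{Second case:} one of the conditions fails.

Let $K$ be a knot in $M$ with module $\A$, and put $H=\HH(K)$ and $(V,b)=V(H)$. By \cite[Theorem 1.3]{Mou1}, $\A$ has an orthogonal summand $W$ of one of two types:
\begin{itemize}
\item $W\cong\Lambda/(\pi^e)$, with $e$ even and $\pi$ symmetric or equal to $t+1$;
\item $W\cong\Lambda/(\pi^e)\oplus\Lambda/(\pi^{e'})$, with $\pi$ symmetric and $e\neq e'$ both odd.
\end{itemize}
Let $P$ be the orthogonal projection of $V$ onto $W$. Since $V/H$ is a torsion abelian group, there is an integer $N>0$ with $NP(H)\subset nH$. For $g\in1+NS$ prime to $\pi$, put
$$\sigma=1+(g-1)P,\qquad b_g(y,z)=b(\sigma y,z).$$
This multiplies the form on $W$ by $g$. The elements $d_\pi(V)$ change only by squares, so all the signs $\partial_\m(V,b_g)$ equal $1$.

We have $\sigma H\subset H$, so $H$ is an integral lattice for $b_g$, with dual $\sigma^{-1}H$. As $n$ kills $H/(t-1)H$, the map $\sigma$ induces the identity on this group. Hence $t-1$ is onto, so invertible, on the finite module $H/\sigma H\cong\sigma^{-1}H/H$. For the same reason, $b_g$ and $b$ have the same specialization on $H$. By Proposition \ref{patch} and Theorem \ref{main}, the restriction of $b_g$ to $\A$ is the rational Blanchfield form of a knot in $M$.

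Passing from $b$ to $b_g$ multiplies the determinant of $h_{\pi,e}$ by $g$. It remains to see that $g$ takes infinitely many values modulo norms. For $\pi=t+1$, let $g$ run over the prime numbers congruent to $1$ modulo $N$. For symmetric $\pi$, the Chebotarev density theorem gives infinitely many inert branches $w$. For almost all of them, $N$ is a unit at $w$ and $S/(\pi)$ is normal at the centre of $w$. Then some $g\in1+NS$ has valuation $1$ at $w$, so $(g)_w=-1$. A given class has only finitely many signs equal to $-1$, so infinitely many classes occur.\qed

\begin{thebibliography}{99}
\bibitem{Alc} K. Alcaraz, \emph{On the characterization problem of Alexander polynomials of closed 3-manifolds}, arXiv:1406.2042.
\bibitem{BM} E. Bayer, F. Michel, \emph{Finitude du nombre des classes d'isomorphisme des structures isom\'etriques enti\`eres}, Comment. Math. Helv. 54 (1979).
\bibitem{Bay1} E. Bayer-Fluckiger, \emph{Isometries of lattices and Hasse principles}, arXiv:2001.07094.
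\bibitem{Bay2} E. Bayer-Fluckiger, \emph{Alexander polynomials and signatures of some high-dimensional knots}, arXiv:2202.03027.
\bibitem{BT} E. Bayer-Fluckiger, L. Taelman, \emph{Automorphisms of even unimodular lattices and equivariant Witt groups}, J. Eur. Math. Soc. 22 (2020).
\bibitem{BF} M. Borodzik, S. Friedl, \emph{The unknotting number and classical invariants II}, arXiv:1207.2413.
\bibitem{Dur} A. Durfee, \emph{Bilinear and quadratic forms on torsion modules}, Adv. Math. 25 (1977).
\bibitem{Ful} W. Fulton, \emph{Intersection theory}, Springer, 1984.
\bibitem{GK} S. Garoufalidis, A. Kricker, \emph{A surgery view of boundary links}, Math. Ann. 327 (2003).
\bibitem{Kea} C. Kearton, \emph{Blanchfield duality and simple knots}, Trans. Amer. Math. Soc. 202 (1975).
\bibitem{KP} M. Kneser, D. Puppe, \emph{Quadratische Formen und Verschlingungsinvarianten von Knoten}, Math. Z. 58 (1953).
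\bibitem{Lhr} W. Landherr, \emph{\"Aquivalenz Hermitescher Formen \"uber einem beliebigen algebraischen Zahlk\"orper}, Abh. Math. Sem. Univ. Hamburg 11 (1936).
\bibitem{Lan} S. Lang, \emph{On quasi algebraic closure}, Ann. of Math. 55 (1952).
\bibitem{Lev1} J. Levine, \emph{A characterization of knot polynomials}, Topology 4 (1965).
\bibitem{Lev2} J. Levine, \emph{Knot modules I}, Trans. Amer. Math. Soc. 229 (1977).
\bibitem{Mat} S. Matveev, \emph{Generalized surgery of three-dimensional manifolds and representations of homology spheres}, Math. Notes 42 (1987).
\bibitem{Mil} J. Milnor, \emph{On isometries of inner product spaces}, Invent. Math. 8 (1969).
\bibitem{Mou1} D. Moussard, \emph{On Alexander modules and Blanchfield forms of null-homologous knots in rational homology spheres}, arXiv:1104.4585.
\bibitem{Mou2} D. Moussard, \emph{Rational Blanchfield forms, S-equivalence, and null LP-surgeries}, arXiv:1207.1954.
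\bibitem{Noz} Y. Nozaki, \emph{Every lens space contains a genus one homologically fibered knot}, arXiv:1702.02731.
\bibitem{Ran} A. Ranicki, \emph{Exact sequences in the algebraic theory of surgery}, Princeton University Press, 1981.
\bibitem{Sei} H. Seifert, \emph{\"Uber das Geschlecht von Knoten}, Math. Ann. 110 (1935).
\bibitem{Sto} N. Stoltzfus, \emph{Unraveling the integral knot concordance group}, Mem. Amer. Math. Soc. 192 (1977).
\bibitem{Swa} R. Swan, \emph{Projective modules over Laurent polynomial rings}, Trans. Amer. Math. Soc. 237 (1978).
\bibitem{Tro} H. Trotter, \emph{On S-equivalence of Seifert matrices}, Invent. Math. 20 (1973).
\bibitem{Wei} A. Weil, \emph{Basic number theory}, Springer, 1967.
\end{thebibliography}

\end{document}
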